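\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\E}{{\mathbb{E}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\rb}{\widetilde m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Rainbow matchings for $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu, Yu, and Yuan found the minimum vertex degree that forces a rainbow perfect matching in a family of $3$-uniform hypergraphs on $n$ vertices, for large $n$. In this paper, we find the exact minimum $d$-degree that forces a rainbow perfect matching in a family of $k$-uniform hypergraphs, for all $k\ge 3$, $1\le d\le k-1$, and large $n$. We also find the exact threshold for rainbow matchings of every size $s\le (n-\sqrt{k-1})/k$, and we prove the rainbow matching conjecture of Aharoni and Howard for every $k\ge3$ and large $n$. In all these cases the rainbow threshold equals the threshold for a single hypergraph. For $s=\lfloor n/k\rfloor$ we show that the two thresholds always agree asymptotically, but need not be equal.
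\end{abstract}

\section{Introduction}

We write $[n]:=\{1,\ldots,n\}$, and $\binom Pk$ for the set of $k$-subsets of $P$. A {\it $k$-graph} $F$ on $P$ is identified with its edge set $F\subseteq\binom Pk$. We put $e(F):=|F|$ and let $\nu(F)$ be the largest size of a matching in $F$. The {\it degree} $d_F(D)$ of a set $D\subseteq P$ counts the edges that contain $D$, and $\delta_d(F)$ is the smallest degree of a $d$-set. In particular, $\delta_0(F)=e(F)$. For $0\le d\le k-1$ and $1\le s\le n/k$, let $m_d^s(k,n)$ be the least $m$ such that $\nu(F)\ge s$ for every $n$-vertex $k$-graph $F$ with $\delta_d(F)\ge m$.

Three constructions give lower bounds on $m_d^s(k,n)$. The {\it cover} consists of the $k$-sets meeting a fixed $(s-1)$-set. Its minimum $d$-degree is
\[
f_d(n,s):=\binom{n-d}{k-d}-\binom{n-d-s+1}{k-d}.
\]
The {\it clique} consists of the $k$-subsets of a fixed $(ks-1)$-set. For the third construction, let $|P|=n$, $A\subseteq P$, and
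\[
G_p(A,h):=\Big\{e\in\binom Pk: |e\cap A|\equiv h \pmod p\Big\}.
\]
If $n\in k\Z$ and $|A|-hn/k$ is odd, then $G_2(A,h)$ has no perfect matching, and we call it a {\it parity barrier}. The largest minimum $d$-degree of a parity barrier is denoted by $\delta(n,k,d)$. For $d\ge1$ it is $(1/2+o(1))\binom{n-d}{k-d}$.

Erd\H{o}s \cite{Er} conjectured that, for $d=0$, the cover or the clique is always optimal. Chi, Sun, and Wang \cite{CSW} recently proved this for fixed $k$ and large $s$.

For $d\ge 1$ and large $n$, the threshold for perfect matchings was found by R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS} for $d=k-1$, by Treglown and Zhao \cite{TZ} for $d\ge k/2$, and by K\"uhn, Osthus, and Treglown \cite{KOT} and Khan \cite{Kh} for $(k,d)=(3,1)$. After the proofs of Feige's conjecture \cite{FHW,NW} and the stability theorem of Cao, Liu, and Zhang \cite{CLZ}, Han, Lu, Wang, and Yuan \cite{HLWY} settled all cases by showing $m_d^{n/k}(k,n)=\max\{f_d(n,n/k),\delta(n,k,d)\}+1$. For $s\le(1-\eps)n/k$, K\"uhn, Osthus, and Townsend \cite{KOTo} conjectured that the cover is asymptotically optimal. Exact results for $s<n/k$ appear in \cite{Han1} for $d=k-1$, in \cite{CGHW} for $d\ge k/2$, and in \cite{FLMW} for $(k,d)\in\{(5,1),(6,2)\}$.

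Now let $\F=\{F_1,\ldots,F_s\}$ be a family of $k$-graphs, not necessarily distinct, on a common $n$-set. A {\it rainbow matching} for $\F$ is a choice of pairwise disjoint edges $e_i\in F_i$, $i\in[s]$. Put $\delta_d(\F):=\min_i\delta_d(F_i)$, and let $\rb_d^s(k,n)$ be the least $m$ such that $\delta_d(\F)\ge m$ forces a rainbow matching. Taking all $F_i$ equal shows that $\rb_d^s(k,n)\ge m_d^s(k,n)$.

For $s=n/k$ and large $n$, Lu, Yu, and Yuan \cite{LYY} proved that equality holds when $(k,d)=(3,1)$. Lu, Wang, and Yu did so for $(k,d)=(4,1)$ \cite{LWY4} and for $d=k-1$ \cite{LWYc}, and You \cite{You} for $d\ge k/2$. Cheng, Han, Wang, and Wang \cite{CHWW} proved asymptotic equality for all $d\in[k-1]$. Our first result is exact for all $k$ and $d$.

\begin{theorem}\label{perfect}
Let $k\ge3$ and $d\in[k-1]$, let $n\in k\Z$ be sufficiently large, and let $\F$ be a family of $n/k$ $k$-graphs on a common $n$-set. If $\delta_d(\F)>\max\{f_d(n,n/k),\delta(n,k,d)\}$, then $\F$ admits a rainbow matching.
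\end{theorem}

The case $(k,d)=(3,1)$ is the main theorem of \cite{LYY}. If a few vertices may remain uncovered, then only the cover matters.

\begin{theorem}\label{sizes}
Let $k\ge3$ and $d\in[k-1]$, let $n$ be sufficiently large, and let $s\ge1$ satisfy
\[
n-ks\ge\min\Big\{k-d,\Big\lfloor\frac{k-1}{k-d}\Big\rfloor\Big\}.
\]
Then every family $\F$ of $s$ $k$-graphs on a common $n$-set with $\delta_d(\F)>f_d(n,s)$ admits a rainbow matching.
\end{theorem}

The condition on $s$ holds whenever $n-ks\ge\sqrt{k-1}$. If $d\le k/2$ or $d=k-1$, it holds for every $s<n/k$.

For $d=0$, Aharoni and Howard \cite{AH} (see also \cite{HLS}) conjectured that the bound of Erd\H{o}s forces a rainbow matching. This was proved by Huang, Loh, and Sudakov \cite{HLS} for $s<n/(3k^2)$. For large $n$, it was proved by Lu, Wang, and Yu \cite{LWYb} for $s<n/(2k)$ and by Gao, Lu, Ma, and Yu \cite{GLMY} for $k=3$. We prove it for every $k\ge3$ and all $s$ when $n$ is large.

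\begin{theorem}\label{AH}
Let $k\ge 3$, let $n$ be sufficiently large, and let $1\le s\le n/k$. If $F_1,\ldots,F_s$ are $k$-graphs on a common $n$-set and
\[
e(F_i)>\max\Big\{\binom{ks-1}k,\binom nk-\binom{n-s+1}k\Big\}\quad\text{for } i\in[s],
\]
then $\{F_1,\ldots,F_s\}$ admits a rainbow matching.
\end{theorem}

In these theorems the lower bound on $n$ depends only on $k$. The constructions above show that all three are sharp, so $\rb_d^s(k,n)=m_d^s(k,n)$ in their ranges. One might expect this equality to hold for all $d$ and $s$. The next result shows that it does not.

\begin{theorem}\label{one}
Let $k\ge3$ and $d\in[k-2]$, and let $n=ks+1$ be sufficiently large. Let $\widetilde\Delta$ be the maximum of $\min_i\delta_d(G_3(A,h_i))$ over all $A$ and $h_1,\ldots,h_s$ with $k\le|A|\le n-k$ and $|A|-\sum_ih_i\equiv2\pmod3$. Let $\Delta$ be the same maximum restricted to $h_1=\cdots=h_s$. Then
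\[
m_d^s(k,n)=\max\{f_d(n,s),\Delta\}+1\quad\text{and}\quad \rb_d^s(k,n)=\max\{f_d(n,s),\widetilde\Delta\}+1.
\]
In particular, if $k\ge9$, $k\equiv3\pmod6$, and $s\equiv1\pmod 6$, then
\[
m_{k-2}^s(k,n)=\binom{n/2-k+2}2+1<\binom{n/2-k+3}2+1=\rb_{k-2}^s(k,n).
\]
\end{theorem}

The cases that remain have $d\ge1$, $k\ge10$, and $2\le n-ks\le\sqrt{k-1}-1$. For these we obtain the thresholds only asymptotically. For a subset $S$ of an abelian group, let $jS$ be the set of sums of $j$ elements of $S$, with repetition allowed and $0S=\{0\}$. For a probability distribution $\mu$ on the group, let $\mu^{*j}$ be the distribution of the sum of $j$ independent samples. Define
\[
\beta(r,\ell):=\sup_{\Gamma,\mu}\ \min_{g\in\Gamma}\mu^{*r}(g),
\]
where $\Gamma$ ranges over finite abelian groups and $\mu$ over distributions on $\Gamma$ whose support $S$ satisfies $\ell S\ne\Gamma$.

\begin{theorem}\label{asym}
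Fix $k\ge3$, $d\in[k-1]$, and $\ell\ge1$, and let $n=ks+\ell\to\infty$. Then both $m_d^s(k,n)$ and $\rb_d^s(k,n)$ equal
\[
\Big(\max\big\{1-(1-1/k)^{k-d},\ \beta(k-d,\ell)\big\}+o(1)\Big)\binom{n-d}{k-d}.
\]
\end{theorem}

Only groups of order less than $k$ can affect this maximum. Han \cite{Han2} introduced the barriers $G_{\ell+2}(A,h)$ and conjectured that they, together with the cover, give the asymptotic value of $m_d^{\lfloor n/k\rfloor}(k,n)$. At the end of Section 6 we show that the group $\Z_3^2$ can do better.

As in \cite{LYY}, we encode a family by a single hypergraph. Let $P$ be the common vertex set of $\F$. We regard the indices $i\in[s]$ as a set $Q$ of new vertices, called {\it colors}, and let $H$ be the $(k+1)$-graph on $Q\cup P$ with edges $\{i\}\cup e$ for $i\in Q$ and $e\in F_i$. Rainbow matchings for $\F$ correspond to matchings in $H$ covering $Q$. A set $T\subseteq V(H)$ is {\it balanced} if $|T\cap P|=k|T\cap Q|$. Throughout, $k\ge3$, $\F,P,Q,H$ are as above, and
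\[
n=|P|,\qquad s=|Q|,\qquad r:=k-d,\qquad \ell:=n-ks\ge0,\qquad \theta:=1-(1-1/k)^r .
\]
For a function $\phi$ on the vertices, $\phi(T)$ means $\sum_{v\in T}\phi(v)$. We write $a\ll b$ when $a$ is positive and small enough in terms of $b$.

We say that $\F$ is {\it $\eps$-close to a cover} if $\sum_ie(F_i[U])\le\eps n^{k+1}$ for some $U\subseteq P$ with $|U|=n-s$. It is {\it $\eps$-close to a clique} if $(ks/n)^k\ge4/7$ and $\sum_i|\binom Kk\setminus F_i|\le\eps n^{k+1}$ for some $K\subseteq P$ with $|K|=ks$.

In Section 2, we treat families close to a cover or a clique. In Section 3, we prove an absorbing lemma that labels every vertex and every color by an element of a small abelian group. Since nothing is left unlabeled, the divisibility barriers need no extremal analysis of their own. Section 4 collects the tools on fractional matchings, including the sharp tail inequality of \cite{FHW,CLZ,CSW}, which is our main external input. In Section 5, we find an almost perfect matching in the non-extremal case. The theorems are proved in Section 6.

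\section{The extremal case}

The first three lemmas follow the plan of \cite[Section 2]{LYY}. We begin with small families. Deleting a vertex lowers each $d$-degree by at most $\binom{n-d-1}{r-1}$. Hence, for $s\ge2$ and any $k$-graph $F$ on $P$,
\begin{equation}\label{rec}
\delta_d(F)>f_d(n,s)\quad\text{implies}\quad\delta_d(F-v)>f_d(n-1,s-1)\ \text{ for all } v\in P.
\end{equation}

\begin{lemma}\label{small}
There is $c_0=c_0(k)\in(0,1/(4k)]$ such that, if $0\le d\le k-1$, $1\le s\le c_0n$, and $\delta_d(\F)>f_d(n,s)$, then $\F$ admits a rainbow matching.
\end{lemma}

\begin{proof}
We use induction on $s$. The case $s=1$ is clear, so let $s\ge2$ and suppose that $\F$ has no rainbow matching. By \eqref{rec} and induction, for each $v\in P$ the family $\{F_i-v:i\in[s-1]\}$ has a rainbow matching $M_v$. Every edge of $F_s$ meets $V(M_v)$. This gives first $d_{F_s}(v)\le k(s-1)n^{k-2}$ for all $v$, and then $e(F_s)\le k^2(s-1)^2n^{k-2}$.

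On the other hand, $f_d(n,s)\ge(s-1)\binom{n-d-s+1}{r-1}$. So $e(F_s)\ge\binom ndf_d(n,s)/\binom kd\ge c(s-1)n^{k-1}$ for some $c=c(k)>0$. This is a contradiction if $c_0<c/k^2$.
\end{proof}

The next lemma is a weak form of a theorem of Daykin and H\"aggkvist \cite{DH}. A set is {\it crossing} if it has exactly one vertex in each partition class.

\begin{lemma}\label{good}
Let $1/m\ll\alpha\ll1/k$, and let $J$ be a $(k+1)$-partite $(k+1)$-graph with classes of size $m$. If each vertex lies in at most $\alpha m^k$ crossing non-edges, then $J$ has a perfect matching.
\end{lemma}

\begin{proof}
Index the classes by $\Z_{k+1}$. Suppose that a maximum matching $M$ is not perfect, and let $e_0$ be a crossing set disjoint from $V(M)$. The uncovered vertices span no edge, so $|M|\ge m/2$. Take a sequence $e_1,\ldots,e_k$ of distinct edges of $M$. For $j\in\Z_{k+1}$, let $e_j'$ contain, for each $0\le i\le k$, the vertex of $e_i$ in class $i+j$. These $k+1$ crossing sets are disjoint, so one of them is a non-edge. That non-edge meets $e_0$ and determines the sequence. Hence $(m/2-k)^k\le(k+1)\alpha m^k$, a contradiction.
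\end{proof}

We now treat families close to a cover. The count that opens the proof is as in \cite{HLWY}.

\begin{lemma}\label{cover}
Let $1/n\ll\eps\ll1/k$, $0\le d\le k-1$, and $s\ge c_0n$. Assume that $\ell\ge c_0n$ if $d=0$, and that $\ell\ge1$ if $d=k-1$. If $\delta_d(\F)>f_d(n,s)$ and $\F$ is $\eps$-close to a cover, then $\F$ admits a rainbow matching.
\end{lemma}

\begin{proof}
Let $U$ be as in the definition of closeness, and let $W=P\setminus U$. For $e\in\binom Pk$, call $\{i\}\cup e$ {\it missing} if $1\le|e\cap W|\le r$ and $e\notin F_i$. A set $D\in\binom Ud$ lies in exactly $f_d(n,s+1)\le f_d(n,s)+n^{r-1}$ $k$-sets that meet $W$. At least $f_d(n,s)-d_{F_i[U]}(D)$ of them belong to $F_i$. Summing over $D$ and $i$, we find that at most $n^k+2^k\eps n^{k+1}$ sets are missing.

Call a vertex of $H$ {\it bad} if it lies in more than $\sqrt\eps n^k$ missing sets, and {\it good} otherwise. At most $t:=\lceil\eps^{1/3}n\rceil$ vertices are bad. Let $W_0$ consist of $s-t$ good vertices of $W$, let $U_0$ be the set of good vertices of $U$, and let $B=P\setminus(W_0\cup U_0)$. Then $|B|\le2t$.

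First, we cover the bad colors. By \eqref{rec}, $\delta_d(F_i-W_0)>f_d(n-s+t,t)$ for all $i$. So Lemma~\ref{small} gives a matching $M$ of size $t$ in $H-W_0$ that covers all bad colors. We claim that $M$ extends to a matching of size at most $5t$ with the following property:
\begin{itemize}
\item[$(*)$] if $m$ colors are uncovered, then at least $m$ vertices of $W_0$ and at least $(k-1)m$ vertices of $U_0$ are uncovered.
\end{itemize}
This suffices. Indeed, take as partition classes the $m$ uncovered colors, $m$ uncovered vertices of $W_0$, and $k-1$ disjoint uncovered $m$-subsets of $U_0$. All these vertices are good, and every crossing non-edge is missing. So Lemma~\ref{good} completes the matching.

If $d=0$, then $(*)$ already holds, because $|U_0\setminus V(M)|\ge(k-1)s+\ell-(k+1)t\ge (k-1)s$. So let $d\ge1$. We add edges to $M$ one at a time and keep track of $p:=|W_0\setminus V(M)|-|Q\setminus V(M)|$, which is initially $0$.

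Next, we cover $B$. Given $u\in B\setminus V(M)$, choose an uncovered color $i$ and an uncovered $d$-set $D\subseteq P\setminus W_0$ containing $u$. Since $|W_0|\le s-1$, at most $f_d(n,s)$ $k$-sets contain $D$ and meet $W_0$. Of these, $|W_0|\binom{n-d-|W_0|}{r-1}$ meet $W_0$ exactly once. Hence at least
\[
|W_0|\binom{n-d-|W_0|}{r-1}>5ktn^{r-1}
\]
edges of $F_i$ contain $D$ and have at most one vertex in $W_0$. One of them avoids $V(M)$, and we add it with color $i$. This raises $p$ by $0$ or $1$. After at most $2t$ steps, $B$ is covered and $0\le p\le2t$.

Finally, we lower $p$. While $p>\ell$, choose an uncovered color $i$. If $r\ge2$ then, as $i$ is good, $F_i$ has an uncovered edge with two vertices in $W_0$ and $k-2$ in $U_0$. Adding it lowers $p$ by $1$. If $r=1$, then $p\ge\ell+1\ge2$. Choose an uncovered $(k-1)$-subset of $P$ with exactly two vertices in $W_0$. Its degree in $F_i$ is at least $s>5kt$, so it lies in an uncovered edge of $F_i$. Adding this edge lowers $p$ by $1$ or $2$.

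After at most $2t$ such steps, $0\le p\le\ell$. The $km+\ell$ uncovered vertices of $P$ now lie in $W_0\cup U_0$, and $m+p$ of them lie in $W_0$. So $(*)$ holds.
\end{proof}

The clique matters only for $d=0$, where shifting is available. A $k$-graph $F$ on $[n]$ is {\it stable} if $\{a_1,\ldots,a_k\}\in F$ implies $\{b_1,\ldots,b_k\}\in F$ for all distinct $b_1,\ldots,b_k$ with $b_j\le a_j$. In a stable $k$-graph, $d_F(v)$ is non-increasing in $v$. We need two facts from \cite{HLS}.

\begin{lemma}[Huang, Loh, and Sudakov, 2012]\label{hls}
Let $L_1,\ldots,L_t$ be $j$-graphs on $[m]$, where $m\ge jt$, that admit no rainbow matching. Then
\begin{itemize}
\item[$(i)$] there are stable $j$-graphs $L_1',\ldots,L_t'$ on $[m]$, with $e(L_i')=e(L_i)$ for all $i$, that admit no rainbow matching, and
\item[$(ii)$] $e(L_i)\le(t-1)\binom{m-1}{j-1}$ for some $i$.
\end{itemize}
\end{lemma}

For a single hypergraph, a result of the following kind was proved by \L uczak and Mieczkowska \cite{LM}.

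\begin{lemma}\label{clique}
Let $1/n\ll\eps\ll1/k$. Suppose that each $F_i$ is stable, that $e(F_i)>\binom{ks-1}k$ for all $i$, and that $\F$ is $\eps$-close to a clique. Then $\F$ admits a rainbow matching.
\end{lemma}

\begin{proof}
Let $N=ks$. By stability, we may take $K=[N]$. Here we call $\{i\}\cup e$ {\it missing} if $e\in\binom{[N]}k\setminus F_i$. A vertex of $Q\cup[N]$ is {\it bad} if it lies in more than $\sqrt\eps n^k$ missing sets, and {\it good} otherwise. At most $b:=\lceil\eps^{1/3}n\rceil$ vertices are bad.

For a good color $i$, call $v\in[N]$ {\it $i$-poor} if its degree in $F_i[K]$ is less than $0.005\binom N{k-1}$. The $i$-poor vertices are the last $t_i$ vertices of $[N]$ for some $t_i\ge0$, and $t_i\le b$ since $i$ is good. Let the integer $t$ be a median of the numbers $t_i$. Then at least $s/3$ good colors have $t_i\ge t$, and at least $s/3$ have $t_i\le t$.

First, we cover the last $t$ vertices of $[N]$, assuming $t\ge1$. Let $i$ be good with $t_i\ge t$, and let $L_i=\{e\setminus\{N\}:N\in e\in F_i\}$, a $(k-1)$-graph on $n-1$ vertices. An edge of $F_i$ lies in $[N-t_i]$, or lies in $[N-1]$ and contains an $i$-poor vertex, or contains a vertex $v\ge N$. Hence
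\[
\binom{N-1}k<\binom{N-t_i}k+0.005(t_i-1)\binom N{k-1}+(n-N+1)e(L_i).
\]
Since $\binom{N-1}k-\binom{N-t_i}k\ge(t_i-1)\binom{N-t_i}{k-1}\ge0.995(t_i-1)\binom N{k-1}$, we obtain
\[
(n-N+1)e(L_i)>0.99(t-1)\binom N{k-1}.
\]
Let $\lambda=n/N$ and $z=\lambda^{k-1}$, so that $1\le z\le7/4$. Using $1-1/\lambda\le\ln\lambda$, we have
\[
(n-N+1)\binom{n-2}{k-2}\Big/\binom N{k-1}=(k-1)(\lambda-1)\lambda^{k-2}+o(1)\le z\ln z+o(1)<0.99 .
\]
Thus $e(L_i)>(t-1)\binom{n-2}{k-2}$. By Lemma~\ref{hls}$(ii)$, there are distinct good colors $i_1,\ldots,i_t$ and disjoint sets $e_j\in L_{i_j}$. Map $\bigcup_je_j$ onto $[(k-1)t]$ preserving order, and let $e_j'$ be the image of $e_j$. By stability, $e_j'\cup\{N-j+1\}\in F_{i_j}$. These $t$ edges are disjoint and cover the last $t$ vertices of $[N]$.

Next, we cover the bad colors. Each $F_i$ has more than $2kbn^{k-1}$ edges, so it has an edge disjoint from $[2kb]$. By stability, it contains every $k$-subset of $[2kb]$. At least $kb$ vertices of $[2kb]$ are uncovered, so we can give the bad colors disjoint edges among them.

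Now let $v\in[N]$ be bad and uncovered, and choose an uncovered color $i$ with $t_i\le t$. As $v\le N-t$, the vertex $v$ is not $i$-poor. So $v$ lies in an edge of $F_i[K]$ avoiding the at most $3kb$ covered vertices, and we add this edge. After at most $b$ such steps, there remain $m\ge s-3b$ colors and $km$ vertices of $[N]$, all good. Split the latter into $k$ classes of size $m$ and apply Lemma~\ref{good}.
\end{proof}

\section{Absorbing Lemma}

We use the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS} in the lattice-based form of Han \cite{Han3}, which builds on the lattices of Keevash and Mycroft \cite{KM} and the notion of reachability of Lo and Markstr\"om \cite{LoM}. The main point is that the density $\theta$ of the cover is just large enough to make the relevant group small. By Bernoulli's inequality and $rd\ge r+d-1$, for $d\in[k-1]$ we have
\begin{equation}\label{bern}
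\theta\ge\frac r{k-1+r}\ge\frac1{d+1},
\end{equation}
and the first inequality is strict when $r\ge2$.

In an abelian group of order at most $k$, any sequence of $k$ elements has a non-empty subsequence with sum $0$, since two of its $k+1$ partial sums coincide. Removing such subsequences repeatedly gives the following.
\begin{itemize}
\item[(Z)] Any finite sequence in such a group can be made to have sum $0$ by deleting fewer than $k$ terms. Any sequence with sum $0$ splits into subsequences with sum $0$ and length at most $k$.
\end{itemize}

\begin{lemma}\label{absorbing}
Let $d\in[k-1]$ and $1/n\ll\rho'\ll\rho\ll\eta\ll1/k$. Suppose that $s\ge n/(2k)$ and $\delta_d(\F)\ge\delta\binom{n-d}r$, where $\delta\ge\theta-\eta$. Then there are an abelian group $\Gamma$ of order at most $k$, a distribution $\mu$ on $\Gamma$ with support $S$, and a labeling $\phi:V(H)\to\Gamma$ with the following properties.
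\begin{itemize}
\item[$(i)$] $\mu^{*r}(g)\ge\delta-\sqrt\eta$ for all $g\in\Gamma$.
\item[$(ii)$] Each element of $S$ is the label of at least $\rho n$ vertices of $P$.
\item[$(iii)$] For every $Z\subseteq V(H)$ with $|Z|\le\rho n$, there is a matching $M'$ in $H-Z$ with $|M'|\le3\eta n$ and $\phi(V(M'))=0$ such that $H[R\cup V(M')]$ has a perfect matching for every balanced $R\subseteq V(H)\setminus(Z\cup V(M'))$ with $|R|\le\rho'n$ and $\phi(R)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\rho\ll\gamma\ll\xi\ll\eta$. Let $X=V(H)$, and note that $|X|\le4n/3$ and $\binom{|X|}k\le n^k$. For $u\in X$ let $N(u)=\{e\setminus\{u\}:u\in e\in H\}$. By the degree condition, there is $c=c(k)>0$ with $|N(u)|\ge cn^k$ for all $u$. A {\it connector} for distinct $u,v\in X$ is a $(2k+1)$-set $C\subseteq X\setminus\{u,v\}$ such that $H[C\cup\{u\}]$ and $H[C\cup\{v\}]$ both have perfect matchings.

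\begin{itemize}
\item[(1)] There is a partition $X_0,X_1,\ldots,X_m$ of $X$ with $|X_0|\le2\eta n$ such that, for $j\in[m]$, the class $X_j$ lies in $P$ or in $Q$, $|X_j|\ge\eta^2n$, and any two vertices of $X_j$ have at least $\eta^2n^{2k+1}$ connectors.
\end{itemize}
It suffices to find one such class inside any subset $Y$ of $P$ or of $Q$ with $|Y|\ge\eta n$, as we may then remove classes greedily. We use dependent random choice. Call $u,v$ {\it linked} if $|N(u)\cap N(v)|\ge\frac{c^2}{20}\binom{|X|}k$. Pick $f\in\binom Xk$ uniformly at random. Let $Y'=\{u\in Y:f\in N(u)\}$, and let $b$ count the ordered pairs in $Y'$ that are not linked. Then $\E|Y'|\ge c|Y|$ and $\E b\le c^2|Y|^2/20$, so $\E(|Y'|^2-10b)\ge c^2|Y|^2/2$. Fix $f$ with $|Y'|\ge c|Y|/2$ and $b\le|Y'|^2/10$.

Let $Y''$ consist of the vertices of $Y'$ that are linked to at least $3|Y'|/4$ vertices of $Y'$. Then $|Y''|\ge|Y'|/2\ge\eta^2n$. For distinct $u,v\in Y''$, at least $|Y'|/2-2$ other vertices $w$ are linked to both. For each such $w$, any disjoint $f_1\in N(u)\cap N(w)$ and $f_2\in N(v)\cap N(w)$ avoiding $u,v$ give a connector $f_1\cup f_2\cup\{w\}$. So $u,v$ have at least $c'\eta n^{2k+1}$ connectors for some $c'=c'(k)>0$. This proves (1).

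\medskip
Note that $m\le2\eta^{-2}$. The {\it type} of $T\subseteq X\setminus X_0$ is $\bi(T)=(|T\cap X_j|)_{j\in[m]}\in\Z^m$. Call a vector {\it robust} if it is the type of at least $\xi n^{k+1}$ edges of $H-X_0$, and let $L\le\Z^m$ be generated by the robust vectors. Fix $v_0\in P\setminus X_0$, and define $\phi:X\setminus X_0\to\Z^m/L$ by
\[
\phi(v)=\bi(\{v\})-\bi(\{v_0\})+L\quad(v\in P),\qquad \phi(v)=\bi(\{v\})+k\,\bi(\{v_0\})+L\quad(v\in Q).
\]
A balanced set $T\subseteq X\setminus X_0$ has $\phi(T)=0$ if and only if $\bi(T)\in L$. Let $\mu$ be the distribution of $\phi(v)$ for a uniformly random $v\in P\setminus X_0$, and let $S$ be its support. Then $0\in S$, and $(ii)$ holds.

\begin{itemize}
\item[(2)] $\mu^{*r}(-\phi(i)-g)\ge\delta-\sqrt\eta$ for all $i\in Q\setminus X_0$ and $g\in dS$.
\end{itemize}
Let $X_{j_0}$ contain $i$, and let $X_{j_1},\ldots,X_{j_d}\subseteq P$ be classes, possibly repeated, whose labels sum to $g$. Choose $u_h\in X_{j_h}$ for $0\le h\le d$ and $w_1,\ldots,w_r\in P\setminus X_0$, all uniformly and independently. By the degree condition, these vertices form an edge of $H$ with probability at least $\delta-3k!\eta$. At most $m^{k+1}\xi n^{k+1}$ edges of $H-X_0$ have non-robust type. We obtain one of them with probability at most $(k+1)!\,m^{k+1}\xi\eta^{-2(k+1)}\le\eta$. An edge of robust type has label $0$, and then $\sum_h\phi(w_h)=-\phi(i)-g$. This proves (2).

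\begin{itemize}
\item[(3)] $\Gamma:=dS$ is a subgroup of order at most $k$ that contains all values of $\phi$.
\end{itemize}
By (2), $|dS|\le1/(\theta-2\sqrt\eta)$. As $\theta\ge1/k$, this gives $|dS|\le k$. If $r\ge2$, then it gives $|dS|\le d$, by the strict inequality in \eqref{bern}. If $r=1$, then $d\ge2$, and (2) gives $-\phi(i)-dS\subseteq S$, so $|dS|\le|S|$. In both cases two consecutive terms of the chain $0S\subseteq S\subseteq\cdots\subseteq dS$ are equal. Hence $jS=dS$ for all $j\ge d$. So the finite set $dS$ is closed under addition and is a subgroup. By (2) with $g=0$, we have $-\phi(i)\in rS\subseteq\Gamma$ for $i\in Q\setminus X_0$. This proves (3), and $(i)$ follows from (2).

\medskip
We now extend $\phi$ to $X_0$. Each $v\in X_0$ lies in at least $cn^k/2$ edges $e$ with $e\cap X_0=\{v\}$. Choose $\phi(v)\in\Gamma$ so that at least $cn^k/(2k)$ of them have $\phi(e)=0$.

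Let $\T$ be the family of balanced sets $T\subseteq X\setminus X_0$ with $|T|\le k(k+1)$ and $\phi(T)=0$. We say that $A\subseteq X\setminus T$ {\it absorbs} $T$ if $H[A]$ and $H[A\cup T]$ both have perfect matchings.

\begin{itemize}
\item[(4)] There is $a=a(k,\eta)$ such that each $T\in\T$ is absorbed by at least $\gamma n^a$ sets of size $a$.
\end{itemize}
Since $\bi(T)\in L$, we can write $\bi(T)$ as a sum of at most $q$ robust vectors minus another such sum. Here $q$ depends only on $k$ and $\eta$, because these bound the number of possibilities for $m$, for $\bi(T)$, and for the set of robust vectors. Choose vertex-disjoint matchings $M_+$ and $M_-$ in $H-X_0-T$ whose edges have the types in the first and second sum. Then $V(M_+)$ and $T\cup V(M_-)$ have the same type. Pair the vertices of the first set with those of the second so that each pair lies in one class. Choose connectors for the pairs, disjoint from each other and from $T\cup V(M_+\cup M_-)$.

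Let $A$ be the union of $V(M_+\cup M_-)$ and the connectors. To match $A$, use $M_-$ and join each connector to its vertex in $V(M_+)$. To match $A\cup T$, use $M_+$ and join each connector to the other vertex of its pair. By adding further disjoint edges to $A$, we make its size exactly $a:=(k+1)(2k+3)q$. Each edge had at least $\xi n^{k+1}/2$ choices, and each connector at least $\eta^2n^{2k+1}/2$. Each $A$ arises at most $a!$ times, so (4) follows.

\medskip
To prove $(iii)$, let $Z$ be given. Each $T\in\T$ has at least $\gamma n^a/2$ absorbing $a$-sets avoiding $Z$. Select the $a$-subsets of $X\setminus Z$ independently with probability $\rho n^{1-a}$. By the inequalities of Markov and Chernoff, with positive probability we select at most $3\cdot2^a\rho n$ sets, at most $3\cdot4^a\rho^2n$ pairs of them intersect, and each $T\in\T$ is absorbed by at least $\gamma\rho n/4$ of them.

Discard the selected sets that meet another one or have no perfect matching. By (Z), we may discard fewer than $k$ more so that the union of the rest has label $0$. Each $T\in\T$ is still absorbed by at least $\rho'n$ of them. Take a perfect matching in each remaining set. Then greedily cover the uncovered vertices of $X_0\setminus Z$ by disjoint edges of label $0$ avoiding $Z$, which is possible since $\eta\ll c/k$. The resulting matching $M'$ has $|M'|\le3\eta n$ and $\phi(V(M'))=0$.

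A set $R$ as in $(iii)$ is disjoint from $X_0$. Split it into balanced $(k+1)$-sets, and use (Z) to group these into at most $\rho'n$ members of $\T$. Assigning distinct absorbing sets to these members gives a perfect matching of $H[R\cup V(M')]$.
\end{proof}

\section{Fractional matching}

Alon et al.\ \cite{AFH} related fractional matchings to sums of independent random variables through linear programming duality. We need the resulting tail inequality together with its equality cases. For $0<x\le1/r$, let
\[
\Phi_r(x):=\max\{1-(1-x)^r,(rx)^r\}.
\]
Let $\mathsf B_x$ be the distribution on $\{0,1\}$ with mean $x$, and $\mathsf C_{r,x}$ the distribution on $\{0,1/r\}$ with mean $x$. The following is contained in the main theorem of \cite{CSW}.

\begin{lemma}[Chi, Sun, and Wang, 2026]\label{tail}
Let $r\ge1$ and $0<x\le1/r$. Let $Y_1,\ldots,Y_r$ be independent nonnegative random variables with a common distribution $\mathsf P$ of mean at most $x$. Then $\P(Y_1+\cdots+Y_r\ge1)\le\Phi_r(x)$. If equality holds, then either $\mathsf P=\mathsf B_x$, or $x>1/(r+1)$ and $\mathsf P=\mathsf C_{r,x}$.
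\end{lemma}

For $x\le1/(r+1)$ we have $\Phi_r(x)=1-(1-x)^r$. In this range the inequality is due to Fu et al.\ \cite{FHW} (see also \cite{NW}), and the equality case to Cao, Liu, and Zhang \cite{CLZ}. Only Theorem~\ref{AH} uses larger values of $x$.

A {\it fractional matching} in a hypergraph $J$ is a function $w:J\to[0,1]$ with $\sum_{e\ni v}w(e)\le1$ for every vertex $v$. We use Kahn's version \cite{Ka} of the theorem of Frankl, R\"odl, and Pippenger.

\begin{lemma}[Kahn, 1996]\label{nibble}
For every $t\ge2$ and $\sigma>0$ there is $\alpha>0$ with the following property. If $w$ is a fractional matching in a $t$-graph $J$ and $\sum_{e\supseteq\{u,v\}}w(e)\le\alpha$ for all distinct vertices $u,v$, then $\nu(J)\ge(1-\sigma)\sum_ew(e)$.
\end{lemma}

It yields an approximate fractional vertex cover of size about $\nu(J)$. A lemma of this kind for one $k$-graph appears in \cite{CLZ}.

\begin{lemma}\label{approx}
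Let $1/n\ll\sigma,1/k$, and let $J$ be an induced subgraph of $H$. Then there is $y:V(J)\to[0,1]$ with $y(V(J))\le\nu(J)+\sigma n$ such that each color lies in at most $n^{k-1/8}$ edges $e\in J$ with $y(e)<1$.
\end{lemma}

\begin{proof}
Let $\nu^*\le n$ be the largest total weight of a fractional matching in $J$ with all weights at most $n^{1/2-k}$. Such a fractional matching puts weight $O(n^{-1/2})$ on each pair of vertices, so $\nu^*\le\nu(J)+o(n)$ by Lemma~\ref{nibble}. By linear programming duality, there is $y:V(J)\to[0,\infty)$ with
\[
y(V(J))+n^{1/2-k}\sum_{e\in J}\max\{0,1-y(e)\}=\nu^*.
\]
Hence at most $n^{k+3/4}$ edges have $y(e)<1-n^{-1/4}$. Replace $y$ by $\min\{1,y/(1-n^{-1/4})\}$. Now at most $n^{k+3/4}$ edges have $y(e)<1$, and at most $n^{7/8}$ colors lie in more than $n^{k-1/8}$ of them. Raise the weights of these colors to $1$. The two changes add only $o(n)$ to $y(V(J))$.
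\end{proof}

\section{Almost perfect matching}

Call $\F$ {\it $\eps$-extremal} if it is $\eps$-close to a cover, or if $d=0$ and it is $\eps$-close to a clique. We show that a non-extremal family has a matching using almost all colors, even after a small set is deleted. The translation of the weights in the proof comes from \cite{AFH}, and the passage to a limit distribution follows \cite{CSW}. Because we apply duality to $H$ rather than to each $F_i$, one weight function serves all colors, and so they share one extremal structure.

\begin{lemma}\label{almost}
Let $0\le d\le k-1$. For every $\eps>0$ there is $\eta\in(0,c_0/2)$ such that the following holds for every $\sigma>0$ and all sufficiently large $n$. Suppose that
\begin{equation}\label{hyp}
s\ge c_0n,\qquad \delta_d(\F)\ge\big(\Phi_r(s/n)-\eta\big)\binom{n-d}r,\qquad\text{and $\F$ is not $\eps$-extremal.}
\end{equation}
Let $Z\subseteq V(H)$ satisfy $|Z|\le\eta n$ and $|P\setminus Z|\ge k|Q\setminus Z|$. Then $\nu(H-Z)\ge|Q\setminus Z|-\sigma n$.
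\end{lemma}

\begin{proof}
Suppose that the lemma fails for some $\eps$. A counterexample for $\sigma$ is also one for any smaller $\sigma$. So there is a sequence of counterexamples in which $\eta\to0$, $\sigma\to0$, and $n$ is as large as we wish in terms of $\sigma$. We may assume that $s/n\to x\in[c_0,1/k]$. Asymptotic notation refers to this sequence.

Let $P'=P\setminus Z$, $Q'=Q\setminus Z$, $n'=|P'|$, and $s'=|Q'|$. Lemma~\ref{approx} gives $y:P'\cup Q'\to[0,1]$ with $y(P'\cup Q')\le s'-\sigma n/2$. Call an edge $e$ of $H-Z$ {\it light} if $y(e)<1$. Each color lies in at most $n^{k-1/8}$ light edges.

We first normalize $y$. Let $P_0$ consist of $\lceil\sigma n/4\rceil$ vertices of $P'$ of smallest weight, and let $y_0$ be the largest weight in $P_0$. For $v\in P'$ and $i\in Q'$, put
\[
y'(v)=\max\{0,y(v)-y_0\},\qquad a_i=\max\{0,1-y(i)-ky_0\}.
\]
Then $y'(P')\le y(P')-n'y_0+|P_0|$. Since $ks'\le n'$, we also have $\sum_ia_i\ge s'-y(Q')-n'y_0$. Hence
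\[
\sum_{i\in Q'}a_i-y'(P')\ge\sigma n/2-|P_0|>0.
\]
In particular, $a:=\max_ia_i>0$. Put $b_i=a_i/a$ and $\omega=\min\{1,y'/a\}$. Then $\omega$ vanishes on $P_0$, $\max_ib_i=1$, and
\begin{equation}\label{norm}
\omega(P')<\sum_{i\in Q'}b_i\le s',\qquad \omega(e)\ge b_i\ \text{ whenever $\{i\}\cup e\in H-Z$ is not light.}
\end{equation}

Fix a color $i$ with $b_i=1$. By averaging, some $D\in\binom{P_0}d$ lies in at most $2^kn^{k-1/8}/\binom{|P_0|}d=o(n^r)$ light edges of color $i$. As $\omega(D)=0$, the degree condition and \eqref{norm} show that at least $(\Phi_r(x)-o(1))\binom nr$ sets $f\in\binom{P'}r$ have $\omega(f)\ge1$. Let $Y_1,\ldots,Y_r$ be the values of $\omega$ at independent uniformly random vertices of $P'$. Then
\[
\P(Y_1+\cdots+Y_r\ge1)\ge\Phi_r(x)-o(1)\quad\text{and}\quad \E Y_1\le x+o(1).
\]
Pass to a subsequence on which the distribution of $Y_1$ converges weakly to a distribution $\mathsf P$ on $[0,1]$. Its mean is at most $x$. The set of points of $[0,1]^r$ with coordinate sum at least $1$ is closed, so by the Portmanteau theorem $\mathsf P$ attains equality in Lemma~\ref{tail}. Thus $\mathsf P$ is $\mathsf B_x$ or $\mathsf C_{r,x}$.

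Both have mean $x$, so $\omega(P')=s'-o(n)$. By \eqref{norm}, $\sum_i(1-b_i)=o(n)$. Let $\zeta=1/(2k^2)$. Then all but $o(n)$ colors have $b_i\ge1-\zeta$, and therefore
\begin{equation}\label{heavy}
\text{all but $o(n^{k+1})$ edges $\{i\}\cup e$ of $H$ satisfy $e\subseteq P'$ and $\omega(e)\ge1-\zeta$.}
\end{equation}

Suppose $\mathsf P=\mathsf B_x$. The set $\{v\in P':\omega(v)<\zeta\}$ differs in $o(n)$ vertices from a set $U$ of size $n-s$. Since $k\zeta<1-\zeta$, \eqref{heavy} gives $\sum_ie(F_i[U])=o(n^{k+1})$. So $\F$ is eventually $\eps$-close to a cover, a contradiction.

Hence $\mathsf P=\mathsf C_{r,x}$ and $1/(r+1)<x\le1/k$, which forces $r=k$ and $d=0$. Moreover,
\[
(kx)^k=\Phi_k(x)\ge1-\Big(\frac k{k+1}\Big)^k\ge\frac{37}{64}>\frac47 .
\]
The set $\{v\in P':\omega(v)\ge\zeta\}$ differs in $o(n)$ vertices from a set $K$ of size $ks$, and only $o(n)$ vertices have $\omega(v)\ge1/k+\zeta$. Since $(k-1)/k+k\zeta<1-\zeta$, \eqref{heavy} gives $\sum_i\big(e(F_i)-e(F_i[K])\big)=o(n^{k+1})$. But $e(F_i)\ge\binom{ks}k-o(n^k)$ for all $i$ by \eqref{hyp}. So $\F$ is eventually $\eps$-close to a clique, again a contradiction.
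\end{proof}

When there are many spare vertices, the last colors can be covered greedily.

\begin{lemma}\label{spare}
Let $\eps,\eta$ be as in Lemma~\ref{almost}, and let $1/n\ll\rho\le\eta$. If \eqref{hyp} holds and $\ell\ge\rho n$, then $\F$ admits a rainbow matching.
\end{lemma}

\begin{proof}
Since $\Phi_r(s/n)\ge s/n\ge c_0$, each $F_i$ has at least $\frac{c_0}2\binom nk$ edges, and so has a matching of size at least $c_0n/(2k^2)$. Put each vertex of $P$ in $Z$ independently with probability $\rho/2$, and let $\sigma=c_0(\rho/2)^k/(4k^3)$. By Chernoff's inequality, we can fix $Z$ with $|Z|\le\rho n$ and $\nu(F_i[Z])\ge k\sigma n$ for all $i$. By Lemma~\ref{almost}, $H-Z$ has a matching covering all but at most $\sigma n$ colors. We give these colors disjoint edges inside $Z$, one at a time. This is possible because fewer than $k\sigma n$ vertices of $Z$ are used before each step.
\end{proof}

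\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{AH}]
By Lemmas~\ref{small} and \ref{hls}$(i)$, we may assume that $s\ge c_0n$ and that each $F_i$ is stable. Let $1/n\ll\rho\ll\eps\ll1/k$. By Lemma~\ref{clique}, we may assume that $\F$ is not $\eps$-close to a clique. Each $F_i$ has at most $\binom nk-\binom{ks-1}k\le(\ell+1)n^{k-1}$ non-edges, so this implies $\ell\ge\rho n$. If $\F$ is not $\eps$-close to a cover, then \eqref{hyp} holds with $d=0$, and Lemma~\ref{spare} applies.

If $\F$ is $\eps$-close to a cover, then
\[
s\binom{ks-1}k<\sum_ie(F_i)\le s\Big(\binom nk-\binom{n-s}k\Big)+\eps n^{k+1}.
\]
Since $1-(1-1/k)^k\le19/27$, this gives $(ks/n)^k\le3/4$. Hence $\ell\ge n/(4k)\ge c_0n$, and Lemma~\ref{cover} applies.
\end{proof}

For $d\ge1$, the next lemma says that above the degree of the cover, divisibility is the only obstruction.

\begin{lemma}\label{structure}
Let $d\in[k-1]$ and $1/n\ll\gamma\ll1/k$. Suppose that $\delta_d(\F)=\delta\binom{n-d}r>f_d(n,s)$, and that $\delta\ge2/5$ if $(r,\ell)=(1,0)$. If $\F$ admits no rainbow matching, then there are a finite abelian group $\Gamma$, a distribution $\mu$ on $\Gamma$ with support $S$, and a labeling $\phi:V(H)\to\Gamma$ such that
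\begin{itemize}
\item[$(i)$] $\mu^{*r}(g)\ge\max\{\delta,\theta\}-\gamma$ for all $g\in\Gamma$,
\item[$(ii)$] each element of $S$ is the label of at least $\ell+k$ vertices of $P$,
\item[$(iii)$] $\phi(Z\cup V(M))\ne\phi(V(H))$ for every matching $M$ in $H$ with $|M|\le1$ and every $\ell$-set $Z\subseteq P\setminus V(M)$, and
\item[$(iv)$] $\ell S\ne\Gamma=rS$, $\ell<r$, and $|\Gamma|\ge\ell+2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $1/n\ll\sigma\ll\rho'\ll\rho\ll\eta\ll\eps\ll\gamma$. By Lemma~\ref{small}, $s\ge c_0n$. We claim that $\F$ is not $\eps$-close to a cover. If $(r,\ell)\ne(1,0)$, this follows from Lemma~\ref{cover}. Otherwise $\delta\ge2/5$ and $s\le n/3$, so $\delta_{k-1}(F_i[U])\ge n/20$ for every $i$ and every $(n-s)$-set $U$, which gives the claim. Since $s/n\le1/(r+1)$, we have $f_d(n,s)=(\Phi_r(s/n)+o(1))\binom{n-d}r$, so \eqref{hyp} holds. By Lemma~\ref{spare}, $\ell<\rho n/2$. Hence $s\ge n/(2k)$ and $\delta\ge\theta-\eta$. Take $\Gamma,\mu,\phi$ from Lemma~\ref{absorbing}. Then $(i)$ and $(ii)$ hold.

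Suppose that $M$ and $Z$ violate $(iii)$, and let $Z'=Z\cup V(M)$. Then $V(H)\setminus Z'$ is balanced and has label $0$. Let $M'$ be given by Lemma~\ref{absorbing}$(iii)$ for $Z'$. By Lemma~\ref{almost}, $H-Z'-V(M')$ has a matching $M''$ covering all but at most $\sigma n$ of its colors. By (Z), after deleting fewer than $k$ edges from $M''$ we have $\phi(V(M''))=0$. Now $R=V(H)\setminus(Z'\cup V(M'\cup M''))$ is balanced, $\phi(R)=0$, and $|R|\le\rho'n$. A perfect matching of $H[R\cup V(M')]$, together with $M\cup M''$, covers $Q$. This contradiction proves $(iii)$.

By $(ii)$, and $(iii)$ with $M=\emptyset$, we have $\phi(V(H))\notin\ell S$. By $(i)$, $rS=\Gamma$, so $\ell<r$. The sizes $|jS|$ increase strictly until they reach $|\Gamma|$, as one sees by translating $S$ so that it contains $0$. So $|\Gamma|>|\ell S|\ge\ell+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{perfect}]
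Suppose that $\F$ has no rainbow matching, and apply Lemma~\ref{structure} with $\ell=0$ and $\delta\ge1/2-o(1)$. By $(i)$ and $(iv)$, $S=\Gamma=\Z_2$. By $(iii)$, $\phi(V(H))=1$ and every edge of $H$ has label $0$. Let $A=\{v\in P:\phi(v)=1\}$ and $h_i=\phi(i)$. Then $F_i\subseteq G_2(A,h_i)$, the number $|A|+\sum_ih_i$ is odd, and $k\le|A|\le n-k$ by $(ii)$. It suffices to find a parity barrier with minimum $d$-degree at least $\delta_d(\F)$, as this contradicts $\delta_d(\F)>\delta(n,k,d)$.

If all $h_i$ are equal, take $G_2(A,h_1)$. So assume that both values occur. Then $G_2(A,0)$ and $G_2(A,1)$ both have minimum $d$-degree at least $\delta_d(\F)$. One of them is a parity barrier unless $|A|$ and $s$ are both even, which we now assume.

Let $N(u,h)$ count the $r$-subsets of an $(n-d)$-set that meet a fixed $u$-subset in a number of elements congruent to $h$ modulo $2$. A $d$-set with $j$ vertices in $A$ has degree $N(|A|-j,h-j)$ in $G_2(A,h)$. Hence
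\begin{equation}\label{window}
N(u,h)\ge\delta_d(\F)\quad\text{for $|A|-d\le u\le|A|$ and both values of $h$.}
\end{equation}
Since $N(u,0)+N(u,1)=\binom{n-d}r$ for all $u$, we get $\delta_d(\F)\le\frac12\binom{n-d}r$, and we can choose $h$ with $N(|A|+1,h)\ge\delta_d(\F)$. Let $A'$ be a set of size $|A|+1$. Then $G_2(A',h)$ is a parity barrier. Its $d$-sets disjoint from $A'$ have degree at least $\delta_d(\F)$ by the choice of $h$, and so do the others by \eqref{window}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sizes}]
Here $\ell\ge1$. Suppose that $\F$ has no rainbow matching, and apply Lemma~\ref{structure}. By $(iv)$, $\ell<r$, so the hypothesis gives $\ell\ge\lfloor(k-1)/r\rfloor$. By $(i)$ and $(iv)$,
\[
\theta-\gamma\le\frac1{|\Gamma|}\le\frac1{\lfloor(k-1)/r\rfloor+2}\le\frac r{k+r}.
\]
This contradicts \eqref{bern}, since $\gamma\ll1/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
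A rainbow matching for $\{G_3(A,h_i):i\in[s]\}$ leaves exactly one vertex uncovered, so it requires $|A|-\sum_ih_i\equiv0$ or $1\pmod3$. Together with the cover, this gives the lower bounds. A sum of $r\ge2$ independent fair $\{0,1\}$-variables takes each residue modulo $3$ with probability at least $1/4$. So, taking $h_i=0$ and $|A|=n/2+O(1)$, we have $\widetilde\Delta\ge\Delta\ge(1/4-o(1))\binom{n-d}r$.

Now suppose that $\delta_d(\F)>\max\{f_d(n,s),\Delta\}$ and that $\F$ has no rainbow matching. Lemma~\ref{structure} gives $\mu^{*r}\ge1/4-2\gamma$ everywhere, $S\ne\Gamma$, and $|\Gamma|\in\{3,4\}$. If $|\Gamma|=4$, then $|\sum_g\mu(g)\chi(g)|^r\le8\gamma$ for each non-trivial character $\chi$. Fourier inversion then gives $\mu(g)\ge(1-3(8\gamma)^{1/r})/4>0$ for all $g$, contrary to $S\ne\Gamma$. So $\Gamma=\Z_3$, and $S=\{g,g+1\}$ for some $g$.

By $(ii)$ and $(iii)$, $\phi(V(H))=g+2$, no vertex of $P$ has label $g+2$, and every edge of $H$ has label $0$. Let $A=\{v\in P:\phi(v)=g+1\}$ and $h_i=-\phi(i)-kg$. Then $k\le|A|\le n-k$ and $F_i\subseteq G_3(A,h_i)$. Also, in $\Z_3$,
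\[
g+2=\phi(V(H))=ng+|A|-\sum_ih_i-ksg=g+|A|-\sum_ih_i .
\]
Hence $\delta_d(\F)\le\widetilde\Delta$. If the $F_i$ are all equal, then so are the $h_i$, and we get the contradiction $\delta_d(\F)\le\Delta$. This proves both formulas.

Finally, let $k\ge9$, $k\equiv3\pmod 6$, $s\equiv1\pmod6$, and $d=k-2$. Then $n$ is even, $n/2\equiv2\pmod3$, and $d\equiv1\pmod 3$. As $\theta=(2k-1)/k^2<1/4$, we have $f_d(n,s)<\Delta$. Let $a=|A|$. In $G_3(A,h)$, a $d$-set with $j$ vertices in $A$ has degree
\[
\binom{n-a-d+j}2,\qquad\binom{a-j}2,\qquad\text{or}\qquad(a-j)(n-a-d+j),
\]
according as $j\equiv h$, $h+1$, or $h+2\pmod 3$. Minimizing the first two over $j$ gives $\delta_d(G_3(A,h))\le\binom{t_h-d}2$, where
\[
t_0=\min\{a,n-a\},\qquad t_1=\min\{a+2,n-a+1\},\qquad t_2=\min\{a+1,n-a+2\}.
\]
Equality holds when $a=n/2$, since the third expression is then about $n^2/4$.

We always have $t_h\le n/2+1$. The choice $a=n/2$, $h_1=h_2=2$, $h_3=\cdots=h_s=1$ satisfies $a-\sum_ih_i\equiv2\pmod3$ and attains this bound for every color. So $\widetilde\Delta=\binom{n/2+1-d}2$.

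If all $h_i$ equal $h$, then the congruence becomes $a\equiv h+2\pmod3$. But $t_h=n/2+1$ requires either $h=1$ and $a\in\{n/2-1,n/2\}$, or $h=2$ and $a\in\{n/2,n/2+1\}$. None of these satisfies the congruence, whereas $h=0$ and $a=n/2$ does. So $\Delta=\binom{n/2-d}2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asym}]
We have $f_d(n,s)=(\theta+o(1))\binom{n-d}r$. If $\delta_d(\F)\ge(\max\{\theta,\beta(r,\ell)\}+2\gamma)\binom{n-d}r$ and $\F$ has no rainbow matching, then $(i)$ and $(iv)$ of Lemma~\ref{structure} contradict the definition of $\beta(r,\ell)$. This gives the upper bound.

For the lower bound, the cover accounts for $\theta$. Let $\mu$ be a distribution on a finite abelian group $\Gamma$, with support $S$, such that $\ell S\ne\Gamma$ and $b:=\min_g\mu^{*r}(g)>0$. Label $n-r$ vertices by elements of $S$, using each $g$ in proportion $\mu(g)+o(1)$. Since $rS=\Gamma$, the other $r$ vertices can be labeled from $S$ so that the sum of all labels lies outside $\ell S$. Let $F$ consist of the $k$-sets whose labels sum to $0$. Then $\delta_d(F)\ge(b-o(1))\binom{n-d}r$. A matching of size $s$ in $F$ would leave $\ell$ vertices whose labels sum to an element outside $\ell S$, which is impossible.
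\end{proof}

We end with the example promised in the introduction. The barriers $G_{\ell+2}(A,h)$ correspond to $\Gamma=\Z_{\ell+2}$ and $S=\{0,1\}$. For $r=4$ and $\ell=3$ they give density at most $\min\{\mu(0)^4,\mu(1)^4\}\le1/16$. Now let $\Gamma=\Z_3^2$, and let $\mu$ be uniform on $S=\{(0,0),(1,0),(0,1)\}$. Then $(2,2)\notin3S$, and each element of $\Gamma$ is the sum of $6$, $9$, or $12$ of the $81$ sequences in $S^4$. So $\beta(4,3)\ge2/27>1/16$. For $k\ge54$ we also have $1-(1-1/k)^4<2/27$. Thus, for $k\ge54$, $d=k-4$, and $n\equiv3\pmod k$, neither the cover nor the barriers $G_{5}(A,h)$ are asymptotically optimal. We do not know the value of $\beta(r,\ell)$ in general.

\end{document}
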